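\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\HH}{{\mathbb H}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Sharp bound for the inner mapping radius of harmonic mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction and results}

We determine how large the inner mapping radius of a normalized univalent harmonic mapping can be. The question goes back to Clunie and Sheil-Small \cite{CS}, and the answer is $4$. We also show that for mappings which are conformal at the origin, the long-standing candidate $2$ is not an upper bound.

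\subsection{Univalent harmonic mappings}

A harmonic mapping of the unit disc $\DD$ has the form $f=h+\bar g$ with $h$ and $g$ analytic. Throughout the paper, {\em univalent} means injective and sense-preserving. The Jacobian $|h'|^2-|g'|^2$ of a univalent harmonic mapping is positive (Lewy's theorem). Thus $h'$ has no zeros, and the {\em dilatation}
$$\omega=g'/h'$$
is an analytic map of $\DD$ into itself. The image $\Omega=f(\DD)$ is simply connected and $\Omega\ne\CC$ (Rad\'o's theorem). These facts can be found in \cite{D2}.

The two standard normalized classes are
$$S_H=\{f \text{ harmonic and univalent in }\DD:\ f(0)=0,\ h'(0)=1\},$$
$$S_H^0=\{f\in S_H:\ g'(0)=0\}.$$

\subsection{Inner mapping radius}

Let $G\ne\CC$ be a simply connected domain and $w\in G$. The {\em conformal radius} of $G$ at $w$ is $R_G(w)=|\phi'(0)|$, where $\phi:\DD\to G$ is a conformal bijection with $\phi(0)=w$. The {\em inner mapping radius} of $f\in S_H$ is
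$$\rho(f)=R_{f(\DD)}(0).$$
It equals $1$ if $f$ is analytic. The problem of estimating it for harmonic mappings was raised in \cite[Section 7.4]{CS}. We are concerned with the constants
$$\rho^*=\sup_{f\in S_H}\rho(f),\qquad \rho_0^*=\sup_{f\in S^0_H}\rho(f).$$

By results of Hall \cite{H1,H2}, the distance from $0$ to $\partial f(\DD)$ is at most $\pi/2$ in $S_H$ and at most $2\pi\sqrt3/9$ in $S_H^0$. Koebe's inequality
\begin{equation}\label{eq:koebe}
R_G(w)\le 4\dist(w,\partial G)
\end{equation}
turns these estimates into upper bounds for $\rho$. Lower bounds for the two constants come from the one-slit mappings of Dorff and Suffridge \cite{DS}. Together they give
\begin{equation}\label{eq:known}
4\le\rho^*\le 2\pi,\qquad 2\le\rho^*_0\le \frac{8\pi\sqrt3}{9}=4.83\ldots
\end{equation}
We know of no later improvement of \eqref{eq:known}; for the question of whether $\rho\le2$ throughout $S_H^0$ see also \cite{DR}. The companion problem on the smallest possible distance from $0$ to $\partial f(\DD)$ is treated in the recent preprint of Zhong \cite{Z}, whose covering theorem bounds $\rho$ from below.

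\subsection{Main results}

For the class $S_H$ we have a complete answer.

\begin{mainthm}\label{thm:A}
Every $f\in S_H$ satisfies $\rho(f)<4$, and every number in $(0,4)$ is the inner mapping radius of some $f\in S_H$. In particular, $\rho^*=4$.
\end{mainthm}

So one-slit mappings are asymptotically extremal in $S_H$. In $S_H^0$ the value $2$ which they provide can be exceeded.

\begin{mainthm}\label{thm:B}
Every $f\in S_H^0$ satisfies $\rho(f)<14/5$. There is a mapping $f\in S_H^0$ onto the complement of two rays with $\rho(f)>2.032$. In particular,
$$2.032<\rho_0^*\le 2.8.$$
\end{mainthm}

The mapping is explicit, see \eqref{eq:F}. We do not determine the exact value of $\rho_0^*$.

\subsection{Heinz inequality, quasiconformal mappings}

Heinz \cite{He} proved that the derivative at the origin of a harmonic homeomorphism $\DD\to\DD$ fixing $0$ cannot be small. Theorem \ref{thm:A} is a sharp inequality of this kind for arbitrary simply connected targets. We will derive it in the following invariant form.

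\begin{mainthm}\label{thm:C}
Let $f=h+\bar g$ be a univalent harmonic mapping of $\DD$ onto $\Omega$, and suppose that $|\omega|\le k\le 1$. Then
\begin{equation}\label{eq:C}
R_\Omega(f(z))\le\sqrt{1+14k+k^2}\;(1-|z|^2)\,|h'(z)|,\qquad z\in\DD,
\end{equation}
with strict inequality wherever $|\omega(z)|<k$. If $k<1$ and $K=(1+k)/(1-k)$, then $f^{-1}:\Omega\to\DD$ is Lipschitz with constant $\sqrt{4K^2-3}$ in the hyperbolic metrics.
\end{mainthm}

The constant in \eqref{eq:C} is best possible for $k=0$ and for $k=1$. We make no such claim for intermediate $k$.

\subsection{Curvature and slits}

The upper bounds in \eqref{eq:known} see only the largest disc in $\Omega$ centered at the origin. We work instead with the hyperbolic metric of $\Omega$. We estimate the curvature of
$$\frac{|h'(z)|\,|dz|}{R_\Omega(f(z))}$$
and apply the maximum principle in the manner of Ahlfors \cite{Ah}. This scheme is not new. It was used by Wan \cite{W} for maps that are harmonic in the hyperbolic metric. For Euclidean harmonic quasiconformal maps it was developed by Kne\v zevi\'c and Mateljevi\'c \cite{KM} and by Chen and Fang \cite{CF}; the latter paper treats convex targets and is the closest to ours.

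What we add is that, for a general simply connected target, the curvature is controlled by the Fekete--Szeg\H o functional $4c_2^2-3c_3$ of the Riemann map. The classical bound $7$ for this functional leads exactly to the optimal constant $4=\sqrt{1+2\cdot7+1}$.

The example in Theorem \ref{thm:B} starts from a harmonic mapping onto a half-strip, which sends two boundary arcs to the two corners. A small analytic perturbation pushes all three sides of the half-strip outwards until only two slits are left. The normalization hardly changes, while the conformal radius jumps.

\subsection{Organization of the paper}

Section \ref{sec:radius} contains the curvature estimate. In Section \ref{sec:upper} we deduce Theorem \ref{thm:C} and the upper bounds in Theorems \ref{thm:A} and \ref{thm:B}. The examples which complete the proofs of these two theorems are in Section \ref{sec:slits}.

\section{Conformal radius}\label{sec:radius}

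\subsection{Second derivatives}

We will use two classical consequences of the area theorem, see \cite[Chapter 2]{D1}. If the analytic function $\zeta+c_2\zeta^2+c_3\zeta^3+\cdots$ is injective in $\DD$, then
$$|c_2|\le2,\qquad |c_2^2-c_3|\le1.$$
They imply the following case of the Fekete--Szeg\H o inequality:
\begin{equation}\label{eq:FS}
|4c_2^2-3c_3|\le|c_2|^2+3\,|c_2^2-c_3|\le7.
\end{equation}

\begin{lemma}\label{lem:hess}
Let $G\ne\CC$ be a simply connected domain and let $U=-\log R_G$. Then
$$U_{w\bar w}=\frac1{R_G^2},\qquad |U_{ww}|\le\frac7{R_G^2}.$$
\end{lemma}

\begin{proof}
Fix $w_0\in G$, put $R=R_G(w_0)$, and write the Riemann map as
$$\phi(\zeta)=w_0+R\,(\zeta+c_2\zeta^2+c_3\zeta^3+\cdots).$$
If $\psi=\phi^{-1}$, then throughout $G$
$$U=\log|\psi'|-\log(1-|\psi|^2).$$
In terms of $t=(w-w_0)/R$ we have
$$\psi(w)=t-c_2t^2+(2c_2^2-c_3)\,t^3+O(t^4),$$
and therefore
$$\log\big(R\psi'(w)\big)=-2c_2t+(4c_2^2-3c_3)\,t^2+O(t^3).$$
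It follows that
$$U(w)=-\log R+\re\big(-2c_2t+(4c_2^2-3c_3)\,t^2\big)+|t|^2+O(|t|^3).$$
Hence $R^2U_{w\bar w}(w_0)=1$ and $R^2U_{ww}(w_0)=4c_2^2-3c_3$. Now apply \eqref{eq:FS}.
\end{proof}

\subsection{Composition with a harmonic mapping}

From here to the end of Section \ref{sec:upper}, $f=h+\bar g$ is a univalent harmonic mapping of $\DD$ onto $\Omega$, and
$$\kappa(z)=4\big(1+14|\omega(z)|+|\omega(z)|^2\big).$$
Given a simply connected domain $G\subset\Omega$, we define the smooth function
$$u_G(z)=\log\frac{|h'(z)|}{R_G(f(z))},\qquad z\in f^{-1}(G).$$

\begin{lemma}\label{lem:curv}
In $f^{-1}(G)$ we have $\Delta u_G\le\kappa\,e^{2u_G}$.
\end{lemma}

\begin{proof}
We have $u_G=\log|h'|+U\circ f$, and the first term is harmonic because $h'$ has no zeros. Since $f_{z\bar z}=0$, the chain rule gives
$$(U\circ f)_{z\bar z}=U_{w\bar w}(f)\,\big(|f_z|^2+|f_{\bar z}|^2\big)+2\re\big(U_{ww}(f)\,f_zf_{\bar z}\big).$$
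Here $|f_z|=|h'|$ and $|f_{\bar z}|=|\omega|\,|h'|$. By Lemma \ref{lem:hess},
$$\Delta u_G=4\,(U\circ f)_{z\bar z}\le\frac{4\,|h'|^2}{R_G(f)^2}\,\big(1+|\omega|^2+14|\omega|\big),$$
which is the required inequality.
\end{proof}

\section{Proof of the upper bounds}\label{sec:upper}

\subsection{Comparison principle}

We have no information on the boundary behavior of $u_\Omega$, so we first work with relatively compact subdomains of $\Omega$.

\begin{prop}\label{prop:comp}
Let $P$ be a positive $C^2$ function in $\DD$ such that
\begin{equation}\label{eq:P}
|\nabla P|^2-P\,\Delta P\ge\kappa.
\end{equation}
Then
\begin{equation}\label{eq:comp}
R_\Omega(f(z))\le P(z)\,|h'(z)|,\qquad z\in\DD.
\end{equation}
At each point where \eqref{eq:P} is strict, so is \eqref{eq:comp}.
\end{prop}

\begin{proof}
Put $v=-\log P$. Then
\begin{equation}\label{eq:v}
\Delta v=\big(|\nabla P|^2-P\,\Delta P\big)\,e^{2v}\ge\kappa\,e^{2v},
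\end{equation}
and \eqref{eq:comp} says that $u_\Omega\ge v$.

Fix $z_0\in\DD$ and a conformal bijection $\phi:\DD\to\Omega$ with $\phi(0)=f(z_0)$. For $0<s<1$ let
$$G=\phi(s\DD),\qquad D=f^{-1}(G).$$
Since $f$ is a homeomorphism, $\overline D$ is a compact subset of $\DD$ and $f(\partial D)=\partial G$. The functions $v$ and $\log|h'|$ are bounded on $\overline D$, and $R_G(f(z))\to0$ as $z\to\partial D$ by \eqref{eq:koebe}. Thus $u_G-v$ tends to $+\infty$ at $\partial D$ and attains its minimum at some $z_1\in D$. At this point, Lemma \ref{lem:curv} and \eqref{eq:v} give
$$0\le\Delta(u_G-v)\le\kappa\,\big(e^{2u_G}-e^{2v}\big).$$
As $\kappa>0$, the minimum is non-negative. In particular $u_G(z_0)\ge v(z_0)$, that is,
$$s\,R_\Omega(f(z_0))=R_G(f(z_0))\le P(z_0)\,|h'(z_0)|.$$
Letting $s\to1$ we obtain \eqref{eq:comp}.

Suppose that equality holds in \eqref{eq:comp} at $z_0$. Then the non-negative function $u_\Omega-v$ vanishes at $z_0$ and has a minimum there. Using Lemma \ref{lem:curv} with $G=\Omega$, we get at this point
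$$0\le\Delta(u_\Omega-v)\le\big(\kappa-|\nabla P|^2+P\,\Delta P\big)\,e^{2v}.$$
So equality holds in \eqref{eq:P} at $z_0$.
\end{proof}

\subsection{The class $S_H$}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Take
$$P(z)=c\,(1-|z|^2),\qquad c=\sqrt{1+14k+k^2}.$$
Then $|\nabla P|^2-P\Delta P=4c^2\ge\kappa$, with strict inequality where $|\omega|<k$. Proposition \ref{prop:comp} gives the first statement.

Let $k<1$ and $w=f(z)$. Since $|dw|\ge(1-k)\,|h'(z)|\,|dz|$, it follows from \eqref{eq:C} that
$$\frac{|dz|}{1-|z|^2}\le\frac c{1-k}\,\frac{|dw|}{R_\Omega(w)}.$$
We integrate along a hyperbolic geodesic of $\Omega$ and note that
$$\frac{c^2}{(1-k)^2}=1+\frac{16k}{(1-k)^2}=4K^2-3.$$
This proves the second statement.
\end{proof}

If $f\in S_H$, we can take $k=1$ and $z=0$ in Theorem \ref{thm:C}. Since $|\omega(0)|<1$, we get $\rho(f)<4$, the upper bound in Theorem \ref{thm:A}.

\subsection{The class $S_H^0$}

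If $f\in S_H^0$, then $\omega(0)=0$, so $|\omega(z)|\le r:=|z|$ by the Schwarz lemma. The function
$$P(z)=\frac25\,\big(7-r^2-6r^3\big)$$
is positive and $C^2$ in $\DD$, and
\begin{align*}
|\nabla P|^2-P\Delta P&=\frac4{25}\Big[(2r+18r^2)^2+(7-r^2-6r^3)(4+54r)\Big]\\
&=\frac4{25}\,\big(28+378r-6r^3\big)\\
&=4\,(1+14r+r^2)+\frac4{25}\,(1-r)(3+31r+6r^2)\;>\;\kappa.
\end{align*}
By Proposition \ref{prop:comp} we have $\rho(f)<P(0)=14/5$, the upper bound in Theorem \ref{thm:B}.

\section{Slit mappings}\label{sec:slits}

\subsection{Univalence}

The examples are simplest in the right half-plane $\HH=\{\re W>0\}$, where we use the principal branches of the argument and of powers. A univalent harmonic mapping $F$ of $\HH$ gives rise to
$$f(z)=\frac1{2F_W(1)}\left(F\Big(\frac{1+z}{1-z}\Big)-F(1)\right)\in S_H.$$
We call $f$ the {\em normalization} of $F$. It belongs to $S_H^0$ if $F_{\overline W}(1)=0$, and
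\begin{equation}\label{eq:rho}
\rho(f)=\frac{R_{F(\HH)}(F(1))}{2\,|F_W(1)|}.
\end{equation}

By a {\em boundary value} of $F$ we mean a finite limit of $F(W_n)$ along a sequence $W_n$ which eventually leaves every compact subset of $\HH$.

\begin{lemma}\label{lem:univ}
Let $F:\HH\to\CC$ be a local homeomorphism whose set $E$ of boundary values is a closed ray or a union of two disjoint closed rays. If some point of $\CC\setminus E$ has exactly one preimage, then $F$ is a homeomorphism of $\HH$ onto $\CC\setminus E$.
\end{lemma}

\begin{proof}
The restriction $F:F^{-1}(\CC\setminus E)\to\CC\setminus E$ is a proper local homeomorphism with connected target. Hence all points of $\CC\setminus E$ have the same number of preimages, and this number is one.

If two distinct points had the same image, then the images of two disjoint neighborhoods of these points would share a non-empty open set. This set meets $\CC\setminus E$, a contradiction. So $F$ is injective, and $F^{-1}$ is continuous on the open set $F(\HH)$. Therefore no point of $F(\HH)$ is a boundary value, and $F(\HH)=\CC\setminus E$.
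\end{proof}

\subsection{One slit}

Here we finish the proof of Theorem \ref{thm:A}. The fact that one-slit mappings give values of $\rho$ up to $4$ is due to Dorff and Suffridge \cite{DS}; we include a short verification. Let $G=\CC\setminus(-\infty,0]$, so that $R_G(w)=4w$ for $w>0$.

\begin{description}
\item[(a)] For $\delta>0$ let $F(W)=\re W+\delta W^2$. The Jacobian is positive because
$$|F_W|=\big|\tfrac12+2\delta W\big|>\tfrac12=|F_{\overline W}|.$$
We have $F(it)=-\delta t^2$, and $F(W)\to\infty$ as $W\to\infty$. So the set of boundary values is $(-\infty,0]$. The function $F$ is real only on the positive axis, where it increases from $0$ to $+\infty$. By Lemma \ref{lem:univ}, $F$ maps $\HH$ univalently onto $G$, and \eqref{eq:rho} gives
$$\rho(f)=\frac{4(1+\delta)}{1+4\delta}.$$
These numbers fill the interval $(1,4)$.

\item[(b)] For $a>0$ let $F(W)=\re W^2+ia\im W^2$. This is the conformal map $W^2$ followed by a vertical stretch, so it maps $\HH$ univalently onto $G$. Here $F(1)=1$ and $F_W(1)=1+a$, so $\rho(f)=2/(1+a)$. These numbers fill the interval $(0,2)$.
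\end{description}

\subsection{Two slits}

We start with the well-known mapping
$$F_0(W)=\re W+i\arg W$$
of $\HH$ onto the half-strip $\{\re w>0,\ |\im w|<\pi/2\}$. For $\delta>0$ we define the harmonic function
\begin{equation}\label{eq:F}
F_\delta(W)=\re W+i\arg W+\delta\,\big(W^{5/3}-15\,W^{-1/3}\big).
\end{equation}
Its derivatives are
\begin{equation}\label{eq:dF}
\frac{\partial F_\delta}{\partial W}=\frac{W+1}{2W}\Big(1+\frac{10\,\delta}3\,q(W)\Big),\qquad
\frac{\partial F_\delta}{\partial\overline W}=\overline{\Big(\frac{W-1}{2W}\Big)},
\end{equation}
where
$$q(W)=W^{-1/3}\,\frac{W^2+3}{W+1}.$$
The coefficient $15$ is chosen to make the next lemma true.

\begin{lemma}\label{lem:q}
We have $\re q\ge0$ in $\HH$.
\end{lemma}

\begin{proof}
The function $q$ is continuous on $\overline\HH\setminus\{0\}$, and for $t>0$
$$\re q(\pm it)=\frac{t^{-1/3}(3-t^2)}{1+t^2}\,\re\big(e^{-i\pi/6}(1-it)\big)
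=\frac{t^{-1/3}(3-t^2)(\sqrt3-t)}{2\,(1+t^2)}\ge0.$$
We also have $|q(W)|\le 3\,(|W|^{2/3}+|W|^{-1/3})$, whereas
$$b(W):=\re\big(W^{3/4}+W^{-3/4}\big)\ge\cos\frac{3\pi}8\,\big(|W|^{3/4}+|W|^{-3/4}\big).$$
So for $\varepsilon>0$ the harmonic function $\re q+\varepsilon b$ is non-negative on the imaginary axis and tends to $+\infty$ at $0$ and at $\infty$. By the minimum principle it is non-negative in $\HH$. Now let $\varepsilon\to0$.
\end{proof}

For $\ell\ge0$ let $G_\ell$ be the complement of the two rays
$$\Big\{\tfrac{i\pi}2+s\,e^{5\pi i/6}:\ s\ge\ell\Big\}\quad\text{and}\quad
\Big\{-\tfrac{i\pi}2+s\,e^{-5\pi i/6}:\ s\ge\ell\Big\}.$$
These domains increase with $\ell$ and contain the real axis.

\begin{prop}\label{prop:F}
For every $\delta>0$, the function $F_\delta$ maps $\HH$ univalently onto $G_\ell$ for some $\ell>0$. Its normalization $f_\delta$ belongs to $S_H^0$, and
\begin{equation}\label{eq:liminf}
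\liminf_{\delta\to0}\rho(f_\delta)\ge\frac12\,R_{G_0}(1).
\end{equation}
\end{prop}

\begin{proof}
Since $|W+1|>|W-1|$ in $\HH$, the Jacobian of $F_\delta$ is positive by \eqref{eq:dF} and Lemma \ref{lem:q}. We have $F_\delta(W)\to\infty$ as $W\to0$ or $W\to\infty$, and for $t>0$
$$F_\delta(\pm it)=\pm\frac{i\pi}2+\delta\,\big(t^{5/3}+15\,t^{-1/3}\big)\,e^{\pm5\pi i/6}.$$
So the set of boundary values is $\CC\setminus G_\ell$ with $\ell=\delta\min_{t>0}(t^{5/3}+15t^{-1/3})$.

For $|\theta|<\pi/2$, the quantity
$$\im F_\delta(re^{i\theta})=\theta+\delta\Big(r^{5/3}\sin\frac{5\theta}3+15\,r^{-1/3}\sin\frac\theta3\Big)$$
has the sign of $\theta$. On the positive axis, $F_\delta$ increases from $-\infty$ to $+\infty$. Thus every real number has exactly one preimage, and Lemma \ref{lem:univ} shows that $F_\delta$ maps $\HH$ univalently onto $G_\ell$.

By \eqref{eq:dF}, the derivative $\partial F_\delta/\partial\overline W$ vanishes at $W=1$, so $f_\delta\in S_H^0$. Finally, \eqref{eq:rho} and the inclusion $G_0\subset G_\ell$ give
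$$\rho(f_\delta)=\frac{R_{G_\ell}(1-14\delta)}{2\,(1+20\delta/3)}\ge\frac{R_{G_0}(1-14\delta)}{2\,(1+20\delta/3)}.$$
As $R_{G_0}$ is continuous, \eqref{eq:liminf} follows.
\end{proof}

\subsection{End of the proof of Theorem \ref{thm:B}}

It remains to compute $R_{G_0}(1)$. Consider the analytic function
$$\Psi(W)=\frac{\sqrt3\,\pi}2+\frac\pi6\,\big(W^{5/3}-5\,W^{-1/3}\big).$$
Its derivative
$$\Psi'(W)=\frac{5\pi}{18}\,W^{-4/3}\,(W^2+1)$$
has no zeros in $\HH$, and $\Psi\to\infty$ at $0$ and at $\infty$. Since $\frac{\sqrt3\,\pi}2+\pi e^{\pm5\pi i/6}=\pm\frac{i\pi}2$, we have
$$\Psi(\pm it)=\pm\frac{i\pi}2+\frac\pi6\,\big(t^{5/3}+5\,t^{-1/3}-6\big)\,e^{\pm5\pi i/6},\qquad t>0.$$
The expression in parentheses has range $[0,\infty)$, so the set of boundary values of $\Psi$ is $\CC\setminus G_0$. As in the proof of Proposition \ref{prop:F}, $\im\Psi(W)$ has the sign of $\arg W$, and $\Psi$ increases from $-\infty$ to $+\infty$ on the positive axis. By Lemma \ref{lem:univ}, $\Psi$ maps $\HH$ conformally onto $G_0$.

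Define $\tau>0$ by $\Psi(\tau^3)=1$, that is,
\begin{equation}\label{eq:tau}
\frac5\tau-\tau^5=3\sqrt3-\frac6\pi=3.28629\ldots
\end{equation}
Since $R_\HH(x)=2x$ for $x>0$, we obtain
$$\frac12\,R_{G_0}(1)=\tau^3\,\Psi'(\tau^3)=\frac{5\pi}{18}\Big(\tau^5+\frac1\tau\Big).$$
For $\tau_0=1.0685$ we have
$$1.3927<\tau_0^5<1.3928,\qquad 1/\tau_0>0.93589,$$
and so $5/\tau_0-\tau_0^5>3.2866$. The left hand side of \eqref{eq:tau} is decreasing in $\tau$, hence $\tau>\tau_0$. The function $x^5+1/x$ is increasing for $x\ge1$, and therefore
$$\frac12\,R_{G_0}(1)>\frac{5\pi}{18}\cdot2.32859>2.032.$$
By \eqref{eq:liminf}, we have $\rho(f_\delta)>2.032$ for all sufficiently small $\delta>0$. This proves Theorem \ref{thm:B}. \qed

\begin{remark}
We used straight slits in the directions $\pm5\pi/6$ because all the maps are then elementary. There is no reason to expect that this choice is optimal.
\end{remark}

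\end{document}
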